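\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,longtable}
\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}

\title{Finite Weyl groupoids of rank three without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and Heckenberger showed by a computer search that, up to equivalence, there are exactly $55$ connected simply connected Cartan schemes of rank three whose real roots form a finite irreducible root system. We prove their theorem by hand. The roots next to a plane of roots fill a convex lattice polygon. If the plane contains a longest root string, then only a few polygons are possible, and each leaves little choice for the remaining roots.
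\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids take the place of Weyl groups in the theories of Lie superalgebras and Nichols algebras. Their axioms go back to \cite{HY08} and were expressed in terms of Cartan schemes in \cite{CH09a}. The finite Weyl groupoids of rank two correspond to triangulated polygons \cite{CH11}, and so there are infinitely many. In rank three, Cuntz and Heckenberger \cite{CH12} found only $55$ irreducible simply connected ones.

Their proof is a computer search. According to \cite{Cun19}, where a shorter proof is asked for, it runs through about sixty million cases. That paper shows without a computer that the list is finite, but does not determine it. We know of no other proof of the classification.

Here we give an elementary proof of the whole theorem. Let $c$ be the greatest length of a root string. We take a plane containing such a string and study the polygon formed by the roots in the next lattice plane. Its first three rows already show that $c\le 6$. Each row spans another plane, and comparing the polygons of these planes leaves at most $2$, $9$, $20$, $23$, $0$, $1$ root systems for $c=1,\dots,6$. That the $55$ sets are root systems follows from Euler's formula and one count of lines for each set. These counts are recorded in the appendix.

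Several of our tools have predecessors, although we prove all of them. Parts (C) and (R) of Lemma~\ref{polygon} are versions of \cite[Lemmas 3.4, 3.5]{CH12}. Part (E), and the idea of playing it off against (C), are in \cite{Cun19}. Lemma~\ref{triple} is \cite[Thm.~3.10]{CH12}, with a much shorter proof. Proposition~\ref{convex} was read off from the finished classification in \cite[Rem.~3.8]{CH12}, and Lemma~\ref{mid} is related to \cite[Prop.~3.6]{CH12}. The existence criterion rests on Melchior's inequality \cite{Mel41} and is a converse of \cite[Thm.~3.17]{CH12}.

Section~\ref{general} translates the problem into lattice geometry and recalls the rank two case. Section~\ref{obstr} establishes the rules obeyed by the polygons. In Section~\ref{class} we state and prove the classification.

\section{Cartan schemes and root systems}\label{general}

A \emph{root system} in a lattice $M$ is a finite set $R=-R$ of primitive vectors with the following property. For each chamber of the arrangement $\{\alpha^\perp\mid\alpha\in R\}$, the roots which define its walls and are positive on it form a basis of $M$. Such a basis is a \emph{base}. A basis consisting of roots is a base if and only if no root has coefficients of both signs. Root systems are \emph{equivalent} if they correspond under a lattice isomorphism.

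We quote three foundational facts.
\begin{itemize}
\item Consider the connected simply connected Cartan schemes whose real roots form a finite root system in the sense of \cite{CH09a}. Taking the real roots $R^a$ at an object $a$ gives a bijection from their equivalence classes to those of root systems as just defined. The sets $R^a$ are the expressions of one root system in its various bases \cite[Thm.~1.1]{Cun11}.
\item A connected Cartan scheme with a finite root system has a connected simply connected covering with a root system consisting of the same sets $R^a$ \cite{CH09b}.
\item Such a root system is irreducible if and only if one, or equivalently every, Cartan matrix is indecomposable \cite[Prop.~4.6]{CH09a}.
\end{itemize}
In rank three, irreducibility therefore means that $\alpha+\alpha'$ or $\alpha+\alpha''$ is a root whenever $\{\alpha,\alpha',\alpha''\}$ is a base.

Let $\Phi\subset\ZZ^2$ be a root system. We represent a pair of roots $\pm(x,y)$ by its \emph{slope} $x/y$. Adjacent roots form a basis, so their slopes are joined by an edge of the Farey tessellation. As Farey edges do not cross, the slopes are the vertices of a polygon triangulated by Farey triangles, compare \cite{CH11}. Conversely, each such polygon gives a root system. If the polygon is a single edge, we call $\Phi$ \emph{double}. The \emph{label} of a root is the number of triangles at it, which is one less than the number of its Farey neighbours in $\Phi$. A root of label one is an \emph{ear}. The \emph{length} of an interval $[a,b]$ of integers is $b-a$.

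\begin{lemma}\label{ranktwo}
Let $p,q$ be a basis of $\ZZ^2$.
\begin{enumerate}
\item If $q\in\Phi$, then the $j$ with $p+jq\in\Phi$ form a non-empty interval, the \emph{$q$-string}. Its length is the label of $q$.
\item If $p,\,p+kq\in\Phi$ and $k\ge2$, then $q\in\Phi$.
\item If $p,q\in\Phi$ and some root lies strictly between them, then $p+q\in\Phi$.
\item If $\infty$ and a non-integer $s$ are slopes of $\Phi$, then so are both Farey parents of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) describes the fan of triangles at $q$, and (3) describes a triangle on the edge $pq$. For (2) and (4), a Farey edge separating two vertices must be a diagonal of the triangulation. Apply this to the edge joining $q$ and $p+q$, and to the edge joining the parents of $s$.
\end{proof}

Now let $R$ have rank three. A \emph{plane} is a saturated sublattice $V$ of rank two containing two independent roots. The chambers around a ray of $V^\perp$ show that $R\cap V$ is a root system in $V$, and that each of its bases extends to a base of $R$ on either side of $V$.

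For $\beta\in R$, let $\bar R$ be the set of primitive vectors of $M/\ZZ\beta$ pointing in the directions of images of roots. The facets lying in $\beta^\perp$ show that $\bar R$ is a root system. Its vertices are the planes through $\beta$, and the roots over an element of $\bar R$ form a $\beta$-string.

\section{Obstructions in rank three}\label{obstr}

In this section $R$ is an irreducible root system of rank three. Let $V$ be a plane. Choose a surjection $M\to\ZZ$ with kernel $V$ and call it the \emph{level}. The set $P$ of roots of level one is the \emph{polygon} of $V$. We draw a root $\alpha$ of level $k>0$ as the point $\alpha/k$.

\begin{lemma}\label{polygon}
\begin{enumerate}
\item[(C)] If $p,\,p+ke\in P$ with $e$ primitive and $k\ge2$, then $e$ is a root, and the lattice points in between belong to $P$.
\item[(E)] All drawn points lie in $\conv P$. The edges of $\conv P$, oriented counterclockwise, have the directions of roots of $V$. Of two adjacent roots of $V$, at least one is such a direction.
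\item[(R)] If $V$ is double with base $\{\delta,\delta'\}$, then $P$ is a rectangle $p+[0,k]\delta+[0,l]\delta'$ with $k,l\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (C), apply Lemma~\ref{ranktwo} to the plane with basis $p,e$.

A base $\{\delta,\delta'\}$ of $V$ extends to a base of $R$ by some $p\in P$, its \emph{corner}. All drawn points lie in the cone with apex $p$ spanned by $\delta,\delta'$. Hence every linear function on the drawn points attains its minimum at a corner, and $\conv P$ is the intersection of these cones. By irreducibility $p+\delta$ or $p+\delta'$ is in $P$, so one of the adjacent roots $\delta,-\delta'$ is an edge direction. This proves (E). If $V$ is double, then irreducibility puts both points in $P$, and (R) follows from (C).
\end{proof}

\begin{lemma}\label{triple}
Let $e_1,e_2,e_3$ be roots forming a basis of $M$. If no $e_i-e_j$ is a root, then they form a base.
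\end{lemma}

\begin{proof}
If $e_1+e_2\notin R$, then $e_1,e_2$ span a double plane, and $e_3$ is their corner by (R). So we may assume that all $e_i+e_j$ with $i\ne j$ are roots.

Suppose that some root has coefficients of opposite signs at $e_1$ and $e_2$. Lemma~\ref{ranktwo}(3), applied modulo $e_3$, yields a string of roots $e_1-e_2+ke_3$. It avoids $k=0$. After exchanging $e_1$ and $e_2$ if necessary, all its $k$ are negative. If one of them is even, then (C), applied to this root and $e_1+e_2$, gives $e_1+\frac k2e_3\in R$. Hence $e_1-e_3\in R$, a contradiction.

So the string is a single root $\alpha$, and $e_3,\alpha$ span a double plane. In its rectangle both $e_1$ and $e_2$ are first points of $e_3$-strings. Thus $e_1-e_2\in\ZZ\alpha$, contradicting $k\neq0$.
\end{proof}

\begin{propo}\label{convex}
The set $P$ contains all lattice points of $\conv P$.
\end{propo}

\begin{proof}
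Suppose that a lattice point is missing, and take it as the origin. Let $\delta\in R\cap V$. By Lemma~\ref{ranktwo}(1), applied modulo $\delta$, the line $\ZZ\delta$ meets $P$. By (C), only one of its two rays does. Turning $\delta$ around, we find a base $\{\delta,\delta'\}$ of $V$ whose positive rays both meet $P$.

In the coordinates of this base, let $(i,0)$ and $(0,j)$ be the first points of $P$ on the two rays. Neither is the corner, so $(i,-1),(-1,j)\in P$ by Lemma~\ref{triple}. One of the differences $(i,-j)$, $(i+1,-j)$, $(i,-j-1)$, $(i+1,-j-1)$ is divisible by two. Now (C) gives a root with coefficients of both signs, which is impossible.
\end{proof}

Fix a root $\beta\in V$, and choose coordinates $(x,y,z)$ such that $\beta=(1,0,0)$ and $z$ is the level. We regard $P$, and the set $Q$ of roots of level two, as subsets of $\ZZ^2$. Let $S$ be the set of finite slopes of $R\cap V$, and let $I_\infty=S\cap\ZZ$.

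The \emph{rows} of $P$ are intervals $I_y=[a_y,b_y]$ of length $\ell_y$, where $0\le y\le H$. We call $H$ the \emph{height}. Rows $0$ and $H$ are the \emph{end} rows, and the others are \emph{inner}. An element $(x,2y)\in Q$ is a \emph{half point} $x/2$ of row $y$. The other elements of $Q$ form the \emph{strips}
\[ I_{y+1/2}=\{x\mid (x,2y+1)\in Q\}. \]
We also use these notions for other roots of $V$, and then speak of lines or columns. We are free to shear, to mirror in $x$, and to apply a half turn.

By (E), the slopes of the left edges increase, from bottom to top, through a subset of $S$ which never omits two consecutive elements. The slopes of the right edges decrease in the same way. An edge whose slope has denominator $n$ has height at least $n$.

Let $V_y$ be the plane spanned by $\beta$ and row $y$. In the coordinates $(x,z)$, its integral slopes are the elements of $I_y$, and its half-integral slopes are the half points of row $y$. The non-empty ones among
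\begin{equation}\label{rows}
-I_{y-1/2},\quad -I_{y-1},\quad I_\infty,\quad I_{y+1},\quad I_{y+1/2}
\end{equation}
are consecutive rows of its polygon. This will be used constantly.

To determine $R$, it suffices to find $\bar R$, the strings over it, and the non-integral slopes of each plane through $\beta$. The rows of such a plane correspond to its Farey neighbours in $\bar R$. Thus an ear of $\bar R$ has height one, and by (E) it has integral slopes only. The plane $V_0$ is an ear exactly when $I_{1/2}=\emptyset$. It also follows that if there is no root of level $k$, where $k=2$ or $3$, then there is none of higher level.

\begin{lemma}[Rule (S)]\label{strip}
Let $\beta$ have label $k$ in $V$. Let $[a,b]$ and $[a',b']$ be neighbouring rows, of lengths $\ell$ and $\ell'$. If $\ell=0$, then $\ell'=k$. If the strip between them is not empty, then it is an interval containing $a+b'$ and $a'+b$, and $k+\ell'\le3\ell+2$.
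\end{lemma}

\begin{proof}
From one row of a polygon to the next, each end moves by an integral slope of the plane, by (E) and Proposition~\ref{convex}. Apply this to the plane of the row $[a,b]$. Up to a half turn, it has the consecutive rows $\pm I_\infty$, $[a',b']$ and the strip $[a'',b'']$. We obtain the first claim, and also $a''\le a'+b$ and $b''\ge a+b'$. Exchanging the two rows gives $a''\le a+b'$ and $b''\ge a'+b$.

So the strip has length $\ell''\ge\ell'-\ell$. Its differences with $\pm I_\infty$ are $k+\ell''+1$ consecutive integers, and by (C) the even ones lie in $[2a,2b]$. Hence $k+\ell''\le2\ell+2$.
\end{proof}

\begin{lemma}[Rule (M)]\label{mid}
Let $p,q\in P$ be such that $q-p$ is primitive of finite non-integral slope $s$. If a Farey parent of $s$ is not in $S$, then $p+q\in Q$.
\end{lemma}

\begin{proof}
We have $s\notin S$. If $p+q$ is not a root, then $p,q$ span a double plane $W$. The line $pq$ is not parallel to an edge, so $P$ has points on both sides of it. By (E) for $W$, the function $z$ takes both signs on the rectangle of $W$. The sides of this rectangle are parallel to $p$ and $q$, so it contains two roots of $V$ with difference $q-p$. Their slopes form a Farey triangle with $s$. Either they are the parents of $s$, or $s$ is a parent of one of them. Both are impossible.
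\end{proof}

Let $c$ be the greatest label in any plane. Then every string has length at most $c$. We call $V$ \emph{full} for $\beta$, and $\beta$ full in $V$, if the label of $\beta$ in $V$ is $c$. In \emph{standard coordinates} we have $I_\infty=[0,k]$ and $I_0=[0,d]$. The mirror is then $x\mapsto d+ky-x$.

\begin{lemma}\label{germ}
Assume $k\ge3$. In standard coordinates the following hold.
\begin{enumerate}
\item $a_1\le1$ and $b_1\ge d+k-1$. If $d=0$, then $I_1=[0,k]$.
\item $H\ge2$, $a_2\le d+2$ and $b_2\ge2k-2$.
\item If the root of slope $0$ is not an ear, that is, if $\frac12\in S$, then $a_2\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from (E). In (3), the left side begins either with slope $0$ followed by a slope at most $1$, or with a non-integral slope at most $\frac12$. If $H=1$ or $a_2>d+2$, then the columns $d+1$ and $d+2$ are single points, contrary to (S). The bound on $b_2$ is the mirror image of that on $a_2$.
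\end{proof}

\begin{corol}\label{full}
Let $c\ge3$, and let $V$ be full, in standard coordinates.
\begin{enumerate}
\item $d\le2$. Either $\ell_1=c$, or $d=1$ and $\ell_1=c-1$.
\item $a_2\ge c-2$, and hence $c\le d+4\le6$.
\item $H\le c+1$.
\item If $c\ge4$, then the roots adjacent to $\beta$ in $V$ are ears, and $I_{1/2}=\emptyset$.
\end{enumerate}
\end{corol}

\begin{proof}
Claims (1), (2) and the first part of (4) follow from Lemma~\ref{germ} and $\ell_1,\ell_2\le c$.

By (C), no difference between rows $y$ and $y+c+1$ is divisible by $c+1$. So $\ell_y+\ell_{y+c+1}\le c-1$. If $H\ge c+2$, this gives $\ell_{c+2}=0$. Then $\ell_{c+1}=c$ by (S), which contradicts the inequality for $y=0$.

Let $c\ge4$. If $d\le1$, then $I_{1/2}=\emptyset$ by (S). If $d=2$, then after a shear the row $-I_0$ of the full plane $V_1$ lies strictly inside the next row $I_\infty$. By convexity all earlier rows lie inside $-I_0$. By (1), it must therefore be an end row.
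\end{proof}

A \emph{full triangle} is a triangle of $\bar R$ whose three planes are full. It amounts to a full plane with two consecutive rows of length $c$.

\section{The classification}\label{class}

The appendix lists $55$ sets $R_+\subset\ZZ^3$. They are the sets of \cite{CH12}, with the same numbering.

\begin{theor}\label{main}
\begin{enumerate}
\item Let $\mathcal C$ be a connected Cartan scheme of rank three whose real roots form a finite irreducible root system. Then exactly one of the $55$ sets occurs, up to a permutation of the coordinates, as the set of positive roots at an object of $\mathcal C$.
\item Each of the $55$ sets occurs in this way for a simply connected $\mathcal C$ as in (1), and this $\mathcal C$ is unique up to equivalence.
\end{enumerate}
\end{theor}

We first show that there are at most $55$ equivalence classes of irreducible root systems of rank three. Only this count is needed. The numbers ``Nr.'' in the proofs are given for orientation.

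\begin{propo}\label{c2}
There are at most $11$ classes with $c\le2$.
\end{propo}

\begin{proof}
A full plane $V$ has type $A_2$ or $B_2$. Each non-zero class of $V/2V$ contains a root, so each root of level two is a half point of a line parallel to a root of $V$.

If $c=1$, there are no half points, and $Q=\emptyset$. By (E), the polygon is a hexagon with sides of length $0$ or $1$, no two adjacent ones being $0$. It has no chord of length two, so it is a triangle or a rhombus (Nr.~1, 2).

Let $c=2$ and $S=\{-1,0,1\}$. Only lines of length one can have a half point. Each non-zero class of $V/3V$ contains a root. So a root of level three would produce a slope with denominator three, and hence a label at least three. Thus $P$ and $Q$ determine $R$.

By (E), $P$ arises from a box $[0,A]\times[0,B]$ by cutting off corners diagonally, to depth at most two. Both sides at an uncut corner have positive length.

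Suppose that the lower right cut has depth two. Then $A,B\ge3$. Row $2$ contains $A$, so it does not contain $0$. Hence the upper left cut has depth two and $B=3$. Likewise $A=3$. By (M), the points $(1,0),(2,3)$ give $(3,3)\in Q$. So the main diagonal has length one, and both other corners are cut. No other row, column or line of slope $1$ has length one. This leaves one class (Nr.~14).

Suppose that all cuts have depth at most one and that $A,B\ge2$. The inner rows and columns are then complete, so $A=B=2$. By (S), a non-empty horizontal strip would contain a half point of the middle column, and similarly for vertical strips. So $Q=\emptyset$. There are six ways to choose the cut corners. If exactly two opposite corners are cut, then by \eqref{rows} the polygon of $V_1$ has two adjacent corners cut. This leaves five classes (Nr.~5, 7, 8, 10, 13).

Otherwise the polygon of every full plane is an uncut box of size $2\times1$ or $1\times1$. In the first case $V_0$ is full with rows of length two, so $I_{1/2}=\emptyset$ and $Q=\emptyset$ (Nr.~6). In the second case, a half point on a side would make the plane of that side full, with a diagonal chord of length two. So $Q$ contains at most the centre (Nr.~3, 4).
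\end{proof}

\begin{propo}\label{c3}
There are at most $20$ classes with $c=3$.
\end{propo}

\begin{proof}
Let $V$ be full, in standard coordinates. By Lemma~\ref{germ}(3), every full root is adjacent to an ear. As the slopes $1$ and $2$ have label at most three, the non-integral part of $S$ is $\emptyset$, $\{\frac12\}$, $\{\frac52\}$ or $\{\frac32\}$. The last case is type $G_2$. We begin with two observations.

In type $G_2$, circumscribe about $P$ the hexagon with sides parallel to the three full roots. Since $a_2\ge1$, the polygon arises from it by deleting some corner points. The bottom side is $[a_1-1,b_1-2]$, of length $\ell_1-1\in\{1,2\}$. So the side lengths, in cyclic order, are
\[ 111111,\quad 112112,\quad 121212,\quad 122122\quad\text{or}\quad 222222. \]

If $H=4$, then the interval $I_4-I_0$ contains no multiple of $4$. It contains $b_4\ge b_2+1\ge5$ and, by the mirror, a number at most $7$. Thus it lies in $[5,7]$. By (C), either $V$ has type $G_2$ or $\ell_0=\ell_4=0$.

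\emph{Step 1. Skew triangles.} In a full triangle, the two rows of length three differ by a shift $j\in[0,3]$. Choose its vertices in $\bar R$ with sum zero. The midpoints of the three strings add up to $\pm(j-\frac32)\beta$. So the condition $j\in\{0,3\}$ is symmetric in the three planes. If it holds, we call the triangle \emph{skew}.

For a skew triangle we may assume $I_1=I_2$. Then $a_1=a_2=1$, so $\frac12\in S$ and $I_1=[1,4]$. The second right slope is less than $1$, so the first is $2$ by (E). Hence $d=2$, and $H=3$ by the second observation. The half turn gives $I_3=[3,5]$. All this applies to each of the three planes, so the three outer strings are ears and $R$ is determined (Nr.~38). From now on there are no skew triangles.

\emph{Step 2. Height four.} Let $H=4$, and suppose that $V$ does not have type $G_2$. By Lemma~\ref{germ} at both ends, the rows are $[0]$, $[0,3]$, $[1,4]$, $[2,5]$, $[5]$ up to the mirror. By (E) we have $\frac52\notin S$. If $\frac12\in S$, then $(1,1)$ is full, and the lines $x-y=0,1$ give a skew triangle. Otherwise (M), applied to $(0,0)$ with $(2,3)$ and with $(5,3)$, gives $I_{3/2}=[2,5]$. Then $V_2$ has four rows of length three, contrary to Corollary~\ref{full}.

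So $V$ has type $G_2$, with hexagon $122122$ or $222222$. In the latter case shift so that $I_1=[0,3]$ and $I_3=[3,6]$. Suppose that a corner is not deleted. We may assume that it lies in row $2$, which is then $[1,4]$ or $[2,5]$. Now $V_2$ is full with three consecutive rows of length three, so its hexagon is also $222222$. But in its standard coordinates, its rows $-I_1$ and $I_3$ differ by $6-2a_2\ne3$. Hence all corners are deleted, and the polygon is
\[ P^*:\quad [0],\ [0,3],\ [2,4],\ [3,6],\ [6]. \]
Thus no polygon of height four has two consecutive rows of length three.

\emph{Step 3. Full triangles.} The three planes of a full triangle now have height three, so the outer strings are ears. Let $I_1=[0,3]$ and $I_2=[1,4]$. Put
\[ f_1=(1,1,0),\quad f_2=(1,1,1),\quad f_3=-(3,2,1). \]
Then $f_1+f_2+f_3=-\beta$, and the three strings are $f_i+[-1,2]\beta$. So the situation is symmetric in the indices. By Lemma~\ref{germ}(1) the vectors $f_i-f_j$ are roots, and by the mirror image of Lemma~\ref{germ}(3) we have $\frac52\notin S$. Up to sign, the undecided vectors are
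\[ f_i-f_j+\beta,\qquad \eta_i=2f_i+\beta,\qquad \zeta_i=2f_i-\beta. \]
Draw an arrow $i\to j$ if $f_i-f_j+\beta\in R$. For $\{i,j,k\}=\{1,2,3\}$ we have:
\begin{enumerate}
\item[(a)] if $\eta_i\in R$, then $j\to i$ and $k\to i$;
\item[(b)] if $i\to j$, then $\eta_i\in R$ or $k\to j$;
\item[(c)] if $k\to i\to j$, then $\eta_i\in R$.
\end{enumerate}
Indeed, take $(i,j,k)=(1,2,3)$. Then (a) says that $\frac32\in S$ forces $1\in I_0$ and $3\in I_3$, which is (E). Claims (b) and (c) are (M) for $(-1,0)$ with $(4,3)$ and with $(3,3)$, since $I_{3/2}\subseteq[3,5]$.

Let $X$ be the set of indices receiving both arrows. By (a) and (b), every arrow has an end in $X$. Using (c), we get the following possibilities.
\begin{itemize}
\item If $X=\emptyset$, there are no arrows (Nr.~18).
\item If $X=\{1\}$ and no arrow leaves $1$, then $\eta_1$ is optional (Nr.~23, 27).
\item If $X=\{1\}$ and one or two arrows leave $1$, then $\eta_1\in R$ (Nr.~31, 33).
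\item If $X=\{1,2\}$, then $\eta_1,\eta_2\in R$ and no arrow enters $3$ (Nr.~35).
\item If $X=\{1,2,3\}$, then all $\eta_i$ are roots (Nr.~39).
\end{itemize}
Finally, let $\zeta_1\in R$. Then $\eta_1\notin R$, and no arrow leaves $1$ by Lemma~\ref{germ}(3). If there were no arrows at all, the lines parallel to the full root $(1,1)$ would have lengths $1,2,2,1$, contrary to Lemma~\ref{germ}(2),(3). So the arrows are $2\to1$ and $3\to1$ (Nr.~26). This step gives eight classes.

\emph{Step 4. No full triangle.} Now the hexagon $122122$ does not occur. Neither do the slopes $\frac12$ and $\frac52$, which would force $\ell_2=\ell_{H-2}=3$ and $H=3$. We claim:
\begin{equation}\label{spoke}
\text{if $\ell_1=2$, then $I_{1/2}=\emptyset$.}
\end{equation}
Here $I_0=[0,1]$, $I_1=[1,3]$ and $I_2\supseteq[3,4]$. A non-empty strip contains $(2,1)$. This root lies between the lines $x-y=0$ and $1$, and (S) for these lines gives $(3,2)\in Q$. The mirror gives $(5,2)\in Q$. Then the slope $2$ has label four in $V_1$, which proves \eqref{spoke}.

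If $H=3$, we may assume that $I_0=[0,1]$ and $I_1=[1,3]$, and that $I_2$ is $[2,5]$ or $[2,4]$. In each of the following cases we assume that the systems found in the earlier ones have been set aside.

(i) \emph{The polygon is $P^*$.} By (S), the outer strips are empty for all three full roots. A non-empty inner strip contains the midpoints of two adjacent ones among the six unit segments at the centre. Each of these midpoints lies in two inner strips. So if $Q\ne\emptyset$, all six are roots, and the centre has label four in $V_2$. Hence $Q=\emptyset$ (Nr.~28).

(ii) \emph{$H=3$ and $I_2=[2,5]$.} Then $5\in I_3\subseteq[4,6]$. If $I_{3/2}\ne\emptyset$, then the full plane $V_2$ is of the same kind, with bottom row $-I_{3/2}$. In that case $I_{3/2}=[5,6]$ by (S), and it is an ear by \eqref{spoke}.

Let $\frac32\in S$. Then $I_3=[4,6]$, and $P$ looks the same for all three full roots. The middle strip for $(2,1)$ is thus empty or $\{(5,3),(7,4)\}$. So $(9,5)\notin Q$, and $I_{5/2}=\emptyset$ by (S). Only the three middle strips remain, and $Q$ is empty or $\{(5,3),(6,3),(7,4)\}$ (Nr.~22, 34).

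Let $\frac32\notin S$. By (M), the points $(0,0),(5,3)$ give $5\in I_{3/2}$. The pairs $(0,0),(4,3)$ and $(1,0),(6,3)$ would give $4$ and $7$. So $I_3=[5]$. Hence $I_{5/2}=\emptyset$, and $V_2$ has only integral slopes. If row $1$ had a half point, then $V_1$ would be full for its root of slope $2$, not of type $G_2$, and its polygon would have twelve points. But the polygons still possible for such a plane have at most ten points. So $R$ is determined (Nr.~21).

(iii) \emph{$H=3$ and $I_2=[2,4]$.} Then $I_3=[4,5]$. If $\frac32\notin S$, then (M) for rows $0$ and $3$ gives $(4,3),(6,3)\in Q$. The plane of the line $x-y=1$ is then full of height at least four, which is excluded. So $V$ has type $G_2$. It has height two for the full root $(1,1)$, and we pass to (iv).

(iv) \emph{$H=2$.} If $\ell_1=2$, then $I_2=[3,4]$, and both strips are empty by \eqref{spoke}. The left slopes of $V_1$ are $1$ and $3$, so it has only integral slopes by (E). The slope $\frac32$ of $V$ is optional (Nr.~9, 11).

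If $\ell_1=3$, shift so that $I_1=[0,3]$. Then $0\in I_0\subseteq[-1,1]$ and $3\in I_2\subseteq[2,4]$. If $I_0$ misses $1$ or $-1$, then $I_2=[2,4]$ by (E) and Lemma~\ref{germ}(2). So we may assume $\ell_0=2$. The full plane $V_1$ has the same three rows. It has height two, as (i) and (ii) are excluded, so the strips are empty. By (E), $V$ or $V_1$ can have type $G_2$ only if $\ell_2=2$. We get one class for each of $\ell_2=0,1$, and three for $\ell_2=2$ (Nr.~12, 15, 16, 17, 20).

The total is $1+8+1+3+7=20$.
\end{proof}

Now let $c\ge4$, and let $V$ be full, in standard coordinates. By Corollary~\ref{full}, only the first and last step of a side can have a slope outside $[1,c-1]$. If $a_1=0$, then $a_2\le2$ by (E), so $c=4$, $I_1=[0,4]$ and $I_2=[2,6]$.

\begin{lemma}\label{jump}
Let $c\in\{4,5\}$, $d=2$, $a_2=4$ and $\ell_2\ge c-1$. Then $V$ and $V_1$ have the same first three rows, and both have height at least four.
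\end{lemma}

\begin{proof}
By \eqref{rows} and Corollary~\ref{full}(4), the rows of $V_1$ in its standard coordinates are $I_0$, $I_1$, $I_2$, $I_{3/2}-1,\dots$ The roles of $V$ and $V_1$ are therefore symmetric, and both have height at least three. Suppose that $V_1$ has height three. Its last left slope is at least $c-1$, so $\min I_{3/2}\ge c+4$.

The left side of $V$ omits the slope $2$, so $\frac32\notin S$. If $\frac52\in S$, then the second left edge has slope at most $\frac52$, and $(6,3)\in P$. Together with $(1,0)$ this gives $7\in I_{3/2}$ by (M), a contradiction.

Let $\frac52\notin S$. The remarks before the lemma, applied to the top end, show that $a_3\le c+3$. Since $b_2\ge c+3$, we have $(c+3,3)\in P$. Together with $(0,0)$ this gives $c+3\in I_{3/2}$, again a contradiction.
\end{proof}

\begin{propo}\label{c4}
There are at most $23$ classes with $c=4$.
\end{propo}

\begin{proof}
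Let $V$ be full, and shear so that $I_\infty=[-2,2]$. The non-integral slopes lie between $-1$ and $1$. Moreover $\pm\frac13\notin S$, since otherwise the vertical root would be full and adjacent to the non-ear $\mp1$. By Lemma~\ref{germ} and the remarks above, the first three rows are, up to the mirror, as follows.
\[
\begin{array}{c|ccc}
 & I_0 & I_1 & I_2\\ \hline
\mathrm{I} & 0\in I_0\subseteq[-1,1] & [-2,2] & [-2,2]\\
\mathrm{II} & [0,1] & [-1,2] & [-2,2]\\
\mathrm{III} & [0,1] & [-1,2] & [-1,2]\\
\mathrm{IV} & [-1,1] & [-2,2] & [-1,b],\ 1\le b\le3
\end{array}
\]

\emph{Step 1. An end of type I or II forces $H\le4$.} Suppose $H=5$. Then $0\notin I_5$, so $I_4$ contains $3$ or $-3$. The full row $2$ has no half point $\pm\frac32$. So (M), applied to $(0,0)$ and $(\pm3,4)$, gives $\pm\frac23\in S$. After mirroring, $\frac23\in S$.

The vertical root is then adjacent to the non-ear $\frac12$. So it has label three and is also adjacent to the non-ear $-1$. Apply Lemma~\ref{germ}(3) and its mirror image to the columns. As the third column has length at most four, the leftmost column is a point, at which an edge of slope $-1$ and length one is followed by an edge of slope $\frac12$. No edge of slope $-2$ precedes them, because $a_2\ge a_0-2$. Hence $a_2=a_0$. This fails for types I, II and their mirror images.

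\emph{Step 2. Type IV.} The left side omits the slope $0$, so $-\frac12\notin S$. The same holds for $V_1$, which begins with the same rows. If $b=1$, all later rows lie in $[-1,1]$. Then $V$ and $V_1$ have height two and only integral slopes (Nr.~19).

Let $b\ge2$. We derive a contradiction. By Lemma~\ref{jump} we have $H\ge4$, so by concavity $\conv P$ has width at least three in row $3$. If $\frac12\notin S$, then $a_3=0$ and $I_4$ contains $1$ or $2$. This gives a chord of slope $\frac12$ from row $0$, contrary to (C). So $\frac12\in S$, the second left edge has slope $\frac12$, and $a_3=-1$, $b_3\ge2$. The same argument for $V_1$ shows that $I_{3/2}$ begins at $-1$ and contains $2$. Thus $V_2$ has the consecutive rows
\[ -I_{3/2}\supseteq[-2,1],\quad [-2,2],\quad [-2,2],\quad I_3\supseteq[-1,2], \]
which we number $0,1,2,3$. If $b=3$, then $V_2$ is full of height five, with an end of type I or II. This contradicts Step~1.

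Let $b=2$. Then $a_4=0$, since a last step of slope $2$ requires an end of type I. By (M), the points $(\pm1,0)$ and $(0,4)$ show that $\pm\frac12$ are slopes of $V_2$. So its slope $0$ is full, and $\frac23$ is not a slope of $V_2$. By Lemma~\ref{germ}(3), row $0$ is not an end row of $V_2$. The slopes of $V_2$ lie in $[-1,2]$, so row $-1$ contains $-1$. Now (M), applied to $(-1,-1)$ and $(2,3)$, gives the half point $\frac12$ of the row $-I_1$. So $-\frac12$ is a slope of $V_1$, a contradiction.

From now on type IV does not occur. Then $H\le4$. Indeed, if $H=5$, both ends have type III, and $I_3$ is $I_2$ shifted by at most one. So $I_5$ meets $I_0$, and a column has length five.

\emph{Step 3. Height four.} Suppose first that $I_2=[-2,2]$. The full plane $V_2$ has the inner rows $-I_1,I_\infty,I_3$. Hence $-I_{3/2}$ and $I_{5/2}$ are its end rows. They are ears and lie in $[-1,1]$.

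Assume $\ell_1=\ell_3=3$. Replacing $V$ by $V_2$ and mirroring if necessary, we have $I_1=I_3=[-1,2]$ and $I_{3/2}=[0,1]$. Then (M) for $(0,0),(-1,3)$ gives $-\frac12\in S$. But the left side passes from slope $-1$ to a positive slope, contrary to (E).

So we may assume $\ell_3=4$. Then (M) for $(0,0),(\pm2,3)$ gives $\pm\frac12\in S$. The vertical root is full, and $S$ is determined. By (E), an end of type I has the end row $[-1,1]$. This leaves two polygons, according to whether $\ell_1$ is $3$ or $4$. The same reasoning for $V_2$ determines the horizontal strips. Applied to the vertical root, it determines the vertical strips, and shows that only row $2$ has half points. We get two classes (Nr.~54, 55), which we now set aside.

The remaining polygon of height four has two ends of type III. Its columns have lengths $2,4,4,2$. The plane of column $0$ is full. Inner rows of full planes now have length at least three, so column $-1$ is an end row of this plane. The next row, which is the vertical string in $V$, has length four. So there is a full triangle for the vertical root.

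\emph{Step 4. Full triangles.} All three planes have height three and ends of type I. Put $f_1=(0,1,0)$, $f_2=(0,1,1)$ and $f_3=-(0,2,1)$. Their sum is zero, and $R$ contains $f_i+[-2,2]\beta$ and $f_i-f_j$. Up to sign, the undecided vectors are $f_i-f_j+\beta$, written as arrows $ij$, and $\eta_i^\pm=2f_i\pm\beta$. The permutations of the $f_i$ and the map $\beta\mapsto-\beta$ act as the symmetries of each of the hexagons
\[ (12,\,32,\,31,\,21,\,23,\,13),\qquad (\eta_1^+,\eta_2^-,\eta_3^+,\eta_1^-,\eta_2^+,\eta_3^-). \]
By (E), $\eta_i^+$ requires both arrows into $i$, and $\eta_i^-$ requires both arrows out of $i$. If $12$ is present and $32$ is absent, then (M) for $(-1,0),(0,3)$ gives $\eta_1^+\in R$, so $31$ and $21$ are present. In other words, going around the first hexagon in either direction, a present arrow and an absent one are followed by two present ones. So the arrows present are none, all, all but one, or all but two opposite ones.

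With no arrows there is no $\eta_i^\pm$ (Nr.~25). With all arrows, the subsets of the second hexagon fall into $13$ orbits (Nr.~37, 41--51, 53). In the two remaining cases let $32$ be absent. Then $\eta_1^+\in R$, and by symmetry $\eta_1^-\in R$. The vectors $\eta_2^+,\eta_3^-$ would require $32$. The vectors $\eta_2^-,-\eta_3^+$ lie between the columns $-1$ and $0$, so by (S) they would give $(-1,3)\in Q$, which is the arrow $32$. We get two more classes (Nr.~36, 40).

\emph{Step 5. No full triangle.} The rows are now $[0,1]$, $[-1,2]$, $[-1,2]$, $[0,1]$, and the only possible non-integral slopes are $\pm\frac12$. The plane $V_1$ begins with the rows $[-1,0]$, $[-2,2]$, $[-1,2]$, so its left side omits the slope $0$. Hence $(-1,2)\notin Q$. By (S) for the columns $-1$ and $0$, also $(-1,3)\notin Q$. So the second left edge of $V_1$ has slope greater than $\frac12$, and $(1,2)\notin Q$ by (E). By symmetry, rows $1$ and $2$ have no half points.

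By (S) for the lines $x-y=-2,-1$, a root $(0,3)\in Q$ would give the half point $(1,4)$. So $I_{3/2}\subseteq\{1\}$. If $I_{3/2}=\{1\}$, then it is an ear by (S) for $V_1$ and $V_2$, and $S$ has zero, one or two non-integers (Nr.~24, 30, 32). Otherwise (M) for rows $0$ and $3$ gives $\pm\frac12\in S$ (Nr.~29).

The total is $1+2+16+4=23$.
\end{proof}

\begin{propo}\label{c5}
There is no root system with $c=5$, and at most one class with $c=6$.
\end{propo}

\begin{proof}
Let $c=6$ and $I_\infty=[-3,3]$. By Lemma~\ref{germ}, the rows at either end are $[-1,1]$, $[-3,3]$, $[-3,3]$ up to a shift. So between rows $1$ and $H-1$, all edges have slopes strictly between $-1$ and $1$. If $H\ge4$, it follows that $I_4\supseteq[-1,1]$, and (C) gives $\pm\frac12\in S$. Since the slopes $\pm1$ are omitted, (E) then yields $I_3\supseteq[-4,4]$, which is too long. Thus $H=3$, and all slopes are integral by (E). The same holds for $V_1$ and $V_2$, so $R$ is determined (Nr.~52).

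Let $c=5$. Choose a full plane $V$ through $\beta$, and one of its ends as the bottom, such that $\bar R$ has as few vertices as possible with finite slope $y/z<2$. Suppose that $V_1$ or $V_2$ is full and has two rows in the range $1<y/z<2$. Its end on that side would give a smaller number. So this does not happen.

Use standard coordinates. If $d=2$, then $I_2\supseteq[4,8]$, and up to the mirror $a_2=4$. Lemma~\ref{jump} contradicts our choice. So the rows begin with $[0,1]$, $[1,5]$, $[3,8]$. The plane $V_2$ is full, and by our choice $-I_{3/2}$ is an end row of it. The next row has length four, so $I_{3/2}$ has length one, and $I_{3/2}=[8,9]$ by (S). Moreover, $V_2$ has the same first three rows and the same strip in its own standard coordinates.

All edge slopes lie in $[1,4]$, so $7\in I_3$. As $7\notin I_{3/2}$, (M) for $(0,0),(7,3)$ gives $\frac52\in S$. By (E), the third left step now has slope at most $3$, so $6\in I_3$. Then (M) for $(1,0),(6,3)$ gives $\frac32\in S$, and the mirror gives $\frac72\in S$.

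The same argument for $V_2$ gives $(9,4)\in Q$. This root lies between the lines $x-2y=0$ and $1$, which both begin in row $0$. If the first line ended at $(6,3)$, then (S) would give $(7,3)\in Q$. So $8\in I_4$, and by the mirror $I_4=[8,13]$.

An end with $d=2$ excludes one of the slopes $\frac32,\frac72$ by (E). So the last three rows have lengths $5,4,1$. As $H\le6$, we get $H=6$, $I_5=[11,15]$ and $I_6=[15,16]$. We have $\frac94\notin S$, for otherwise the slope $2$ would have label six. So (M) for $(0,0),(11,5)$ gives $11\in I_{5/2}$. The mirror and the half turn then yield $I_{5/2}=[11,16]$ and $I_{7/2}=[16,21]$.

In $V_3$, the rows $-I_{5/2}$ and $I_{7/2}$ are four apart. Apply (M) to their points $-15,16$ and to their points $-16,17$. Since $\frac12\notin S$, both $\frac{23}3$ and $\frac{25}3$ are slopes of $V_3$. So the slope $8$ has label at least six in $V_3$, a contradiction.
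\end{proof}

It remains to show that the sets in the appendix are inequivalent root systems.

\begin{lemma}\label{euler}
Let $R_+$ be a finite set of primitive vectors with non-negative coordinates which contains the standard basis of $\ZZ^3$. Let $R=R_+\cup-R_+$. Let $N$ be the number of planes spanned by elements of $R$, and let $T$ be the total number of Farey triangles formed by elements of $R$ in these planes. If $N\le T+3$, then $R$ is a root system.
\end{lemma}

\begin{proof}
Let $m_W=|R_+\cap W|$ for each plane $W$. Then $W$ contains at most $m_W-2$ Farey triangles. The arrangement in the projective plane has $N$ vertices and $\sum m_W$ edges, and every face has at least three sides. Euler's formula gives
\[ N-3\ge\sum_W(m_W-2)\ge T. \]
By assumption equality holds. So all chambers are simplicial, and $R\cap W$ is a root system in $W$ whenever $m_W\ge3$.

Let the walls of a chamber be given by a basis $\alpha_1,\alpha_2,\alpha_3$. It follows that the chamber across $\alpha_1^\perp$ has walls $-\alpha_1$, $\alpha_2+j\alpha_1$, $\alpha_3+k\alpha_1$ with $j,k\in\ZZ$, which again form a basis. Start from the standard basis.
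\end{proof}

\begin{propo}\label{exist}
The $55$ sets in the appendix define pairwise inequivalent irreducible root systems.
\end{propo}

\begin{proof}
Draw the $k=|P|+|Q|$ points of $P$ and $\frac12Q$, and let $m=|R_+|-k$ be the number of directions at level zero. Let $n$ be the number of lines in these directions which meet the picture. Let $u$ be the number of all other lines through two or more points, omitting those through consecutive lattice points $p,q\in P$ with $p+q\in Q$.

In each listed set, a line of the first kind carries either consecutive lattice points and some midpoints between them, or consecutive points of a strip. If it has $j$ points, its plane thus has $j-1$ Farey triangles and contributes $2-j$ to $N-T$. The plane $z=0$ contributes $3-m$. Hence
\[ N-T\le(3-m)+(2n-mk)+u. \]
The appendix gives $n$ and $u$. In every case $2n+u=m(k+1)$, so Lemma~\ref{euler} applies. The Cartan matrix of the standard basis is indecomposable.

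For example, after a shear Nr.~55 is a $5\times5$ array without its corners, together with the eight half-integral points around the centre. The two axes give $7$ lines each, the two diagonals $9$ each, and the four other directions $15$ each, so $n=92$. Of the lines counted by $u$, there are $16$ which join two points of $P$ and $40$ which join $P$ to $\frac12Q$. Indeed $2\cdot92+56=8\cdot30$.

A plane with more than three positive roots is $z=0$ or belongs to a line of the first kind. So all such planes can be read off from the picture. The invariants $|R_+|$, $c$ and the size $m$ of the largest plane separate all sets, except in the following groups.
\begin{itemize}
\item Nr.~4 and 14 have a full plane whose polygon has four points. Nr.~5 and 13 do not.
\item The three full planes have a common root in Nr.~6, but not in Nr.~7.
\item The numbers of planes with six positive roots are $1,4$ for Nr.~24, 25; they are $2,4$ for Nr.~33, 34; and they are $4,6$ for Nr.~38, 39.
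\item In Nr.~26, 27, 28, the only such plane is $z=0$. It has type $G_2$ only in Nr.~27 and 28, and $Q=\emptyset$ only in Nr.~28.
\item In Nr.~37, 41--51, 53, use the notation of Step~4 of Proposition~\ref{c4}. The planes with at least six positive roots are the three full planes through $\beta$ and the span of the $f_i$. So an equivalence preserves $\pm\beta$ and $\{\pm f_i\}$, and induces a symmetry of the hexagon of the $\eta_i^\pm$. In the appendix this hexagon reads $\frac52$, $(5,2)$, $(9,4)$, $\frac32$, $(7,2)$, $(11,4)$, and the thirteen subsets lie in different orbits.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{full} we have $c\le6$. Propositions~\ref{c2}, \ref{c3}, \ref{c4} and \ref{c5} allow at most $11+20+23+1=55$ classes of irreducible root systems of rank three. By Proposition~\ref{exist}, the listed sets represent each class exactly once. Each of them is written in a base. Both claims now follow from the facts quoted in Section~\ref{general}.
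\end{proof}

\appendix
\section{The root systems}

Each set $R_+$ has three levels. Level zero consists of $(1,0,0)$, the vectors $(j,1,0)$ with $0\le j\le c$, and $(j,2,0)$ for each listed slope $j/2$. Level one is given by the rows $I_0,I_1,\dots$ of $P$, and level two by $Q$. We write $Q_0$ for $\{(7,3),(8,3),(9,3)\}$. The vector $(x,y,z)$ is the word $1^x2^y3^z$ of \cite{CH12}. The numbers $n$ and $u$ are defined in the proof of Proposition~\ref{exist}.

{\scriptsize
\begin{longtable}{rrclllrr}
Nr. & $|R_+|$ & $c$ & slopes & rows of $P$ & $Q$ & $n$ & $u$\\ \hline
\endhead
1&6&1&&0--1, 1&&6&0\\
2&7&1&&0--1, 0--1&&7&1\\
3&8&2&&0--1, 1--2&&10&0\\
4&9&2&&as Nr.~3&(2,1)&12&0\\
5&9&2&&0, 0--2, 2&&12&0\\
6&10&2&&0--2, 1--3&&13&2\\
7&10&2&&0--1, 0--2, 2&&13&2\\
8&11&2&&0--2, 1--3, 3&&14&4\\
9&12&3&&0--1, 1--3, 3--4&&19&2\\
10&12&2&&0--2, 1--3, 2--3&&15&6\\
11&13&3&3/2&as Nr.~9&&24&0\\
12&13&3&&0--2, 1--4, 4&&21&3\\
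13&13&2&&0--2, 1--3, 2--4&&16&8\\
14&13&2&&as Nr.~3&(1,0), (1--3,1), (3,2)&16&8\\
15&14&3&&0--2, 1--4, 3--4&&22&6\\
16&15&3&&0--2, 1--4, 3--5&&23&9\\
17&16&3&3/2&as Nr.~16&&30&6\\
18&16&3&&0, 0--3, 1--4, 4&(4,3)&27&6\\
19&17&4&&0--2, 1--5, 4--6&&32&8\\
20&17&3&3/2&as Nr.~16&(5,2)&34&4\\
21&17&3&&0--1, 1--3, 2--5, 5&(5--6,3)&29&7\\
22&18&3&3/2&0--2, 1--4, 3--5, 5--6&&33&12\\
23&18&3&&0--1, 0--3, 1--4, 3--4&(4,3)&29&12\\
24&19&4&&0--1, 1--4, 3--6, 6--7&(7,3)&38&8\\
25&19&4&&0, 0--4, 2--6, 6&(6,3)&38&8\\
26&19&3&1/2&as Nr.~23&(4,3)&38&8\\
27&19&3&3/2&as Nr.~23&(4,3)&38&8\\
28&19&3&3/2&0, 0--3, 2--4, 3--6, 6&&36&12\\
29&20&4&3/2, 5/2&as Nr.~24&&50&4\\
30&20&4&3/2&as Nr.~24&(7,3)&47&4\\
31&20&3&3/2&0--2, 1--4, 2--5, 4--5&(6,3)&39&12\\
32&21&4&3/2, 5/2&as Nr.~24&(7,3)&56&0\\
33&21&3&3/2&0--2, 1--4, 2--5, 4--6&(6,3)&40&16\\
34&21&3&3/2&as Nr.~22&(5,2), (6--7,3)&42&12\\
35&22&3&3/2&as Nr.~31&(5,2), (5--6,3)&44&14\\
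36&25&4&3/2, 5/2&0--2, 1--5, 3--7, 6--8&(8,3)&64&16\\
37&25&4&&as Nr.~36&$Q_0$&48&24\\
38&25&3&1/2&0--2, 1--4, 1--4, 3--5&(3,2), (4--6,3), (7,4)&50&20\\
39&25&3&3/2&as Nr.~33&(5,2), (5--7,3), (7,4)&48&24\\
40&26&4&3/2, 5/2&as Nr.~36&(7--8,3)&69&14\\
41&26&4&3/2&as Nr.~36&$Q_0$&61&18\\
42&27&4&3/2, 5/2&as Nr.~36&$Q_0$&74&12\\
43&27&4&3/2&as Nr.~36&$Q_0$, (5,2)&63&21\\
44&27&4&3/2&as Nr.~36&$Q_0$, (7,2)&63&21\\
45&28&4&3/2, 5/2&as Nr.~36&$Q_0$, (5,2)&76&16\\
46&28&4&3/2&as Nr.~36&$Q_0$, (5,2), (9,4)&65&24\\
47&28&4&3/2&as Nr.~36&$Q_0$, (5,2), (11,4)&65&24\\
48&29&4&3/2, 5/2&as Nr.~36&$Q_0$, (5,2), (7,2)&78&20\\
49&29&4&3/2, 5/2&as Nr.~36&$Q_0$, (5,2), (9,4)&78&20\\
50&29&4&3/2, 5/2&as Nr.~36&$Q_0$, (5,2), (11,4)&78&20\\
51&30&4&3/2, 5/2&as Nr.~36&$Q_0$, (5,2), (7,2), (9,4)&80&24\\
52&31&6&&0--2, 1--7, 4--10, 9--11&(10--12,3)&80&32\\
53&31&4&3/2, 5/2&as Nr.~36&$Q_0$, (5,2), (7,2), (9,4), (11,4)&82&28\\
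54&34&4&3/2, 5/2&0--2, 1--5, 3--7, 5--8, 8--9&$Q_0$, (9,4), (11,4), (11--12,5)&87&42\\
55&37&4&3/2, 5/2&0--2, 1--5, 3--7, 5--9, 8--10&$Q_0$, (9,4), (11,4), (11--13,5)&92&56
\end{longtable}}

\end{document}
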